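\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Range of divisors and the $n$-dimensional Clebsch system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For the $3\times3$ Lax matrix of the Clebsch system, the poles of the Baker--Akhiezer function give a divisor on an elliptic curve whose reduced representative is constant. We compute the corresponding class for every $n$ and solve the converse problem of finding all divisors of this class that occur in real motion. They form an explicit convex set, and this description extends to all singular levels of the integrals. It follows that the region of possible motion is always convex in the variables $p_1^2,\dots,p_n^2$. Similar convexity theorems hold for the Manakov top and for a rigid body in a quadratic potential.
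\end{abstract}

\section{Introduction}

Clebsch found his integrable case of the Kirchhoff equations in 1870 \cite{cl}. Perelomov \cite{pe} extended it to $n$ dimensions by means of an $n\times n$ Lax matrix. Matrices of the same form describe the Manakov top \cite{ma} and a rigid body in a quadratic potential \cite{bo}. The works on divisors and invariant manifolds closest to our subject are the following:
\begin{itemize}
\item in 1859 Neumann separated variables in a particular case, where the projection of a level of the integrals to the sphere is a box in sphero-conical coordinates \cite{ne,mu};
\item in 1982 Kharlamov gave a method for finding such projections, the regions of possible motion, from the points where the set of admissible velocities changes \cite{kh};
\item in 1983--84 Haine described generic complex levels of the Manakov top by Prym varieties \cite{ha}, and in 2015 Fedorov and Jovanovi\'c did so for Neumann systems on Stiefel varieties \cite{fj};
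\item in 1990 Zhivkov obtained real theta-function formulae for a three-dimensional body in a quadratic potential \cite{zh};
\item in 2021 Fedorov, Magri and Skrypnyk constructed complex variables of separation for $n=3$ \cite{fms}, and in 2025 Skrypnyk treated extensions of this model \cite{sk};
\item in 2021 Tsiganov applied Abel's reduction to the poles of the Baker--Akhiezer function and proved that for $n=3$ the reduced divisor depends only on the integrals \cite{ts}.
\end{itemize}
Membership in a fixed class is only a necessary condition on a divisor. It does not tell us which divisors are reached by real motions.

Our main result is a necessary and sufficient condition, valid for every $n$ and every real level. The divisor is cut out by a polynomial $G(\mu,y)$ from a fixed affine space. Let $\mu_1(y)\le\dots\le\mu_n(y)$ be the eigenvalues of the Lax matrix at $\lambda^2=y\le0$, which depend only on the integrals. We prove that a polynomial from this space comes from a real state if and only if
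\[
(-1)^{n-k}G(\mu_k(y),y)\ge0\qquad\mbox{for all } y\le0,\quad k=1,\dots,n .
\]
We also show that:
\begin{itemize}
\item the reduced divisor is constant for all $n$ and is obtained from $\lfloor n^2/4\rfloor$ linear equations;
\item on a nonsingular level the real divisors are Zariski dense in their complete linear system, so they obey no further algebraic constraint;
\item the region of possible motion is convex in the variables $p_i^2$;
\item if the spectral curve is irreducible, a single connected component of the level covers the whole region.
\end{itemize}

The constancy of the class is the Prym property, familiar from \cite{ha,fj}. We prove it in Theorem \ref{t1} because we need the exact linear system. The new results are Theorems \ref{t2} and \ref{t3}. To our knowledge the convexity has not been observed before even in the classical case $n=3$ with a nonzero area integral.

The tools come from real algebraic geometry. Interlacers of a hyperbolic polynomial form a convex cone \cite{kpv}, and an interlacer yields a Hermitian determinantal representation of a plane curve \cite{pv}. In \cite{gkvw} such a representation is built by factoring a Hermite or B\'ezout matrix and conjugating a companion matrix, and we borrow this idea. General Hermitian matrices are not states of the Clebsch system, so we need a real version that also controls the normalization vector.

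\subsection{Kirchhoff equations in dimension $n$}

Let $n\ge3$ and $A=\mathrm{diag}(a_1,\dots,a_n)$ with distinct real $a_i$. Put $\phi(\mu)=\prod(\mu-a_i)$. A \emph{state} is a pair $(M,p)$, where $M$ is a real skew-symmetric matrix and $p\in\mathbb R^n$ has $c_1=|p|^2>0$. The equations of motion are
\begin{equation}\label{eom}
\dot M=[A,pp^T]\,,\qquad \dot p=Mp\,.
\end{equation}
For $n=3$ we put $M_1=M_{23}$, $M_2=M_{31}$, $M_3=M_{12}$. The integrals are then $c_1$, $c_2=\sum p_iM_i$ and
\[
H=\sum\bigl(M_i^2+(a_j+a_k)p_i^2\bigr)\,,\qquad K=\sum\bigl(a_iM_i^2+a_ja_kp_i^2\bigr)\,,
\]
where $(i,j,k)$ runs over the cyclic permutations of $(1,2,3)$.

\section{Lax matrix and spectral curve}

Equations (\ref{eom}) give $\dot L=[L,\lambda pp^T]$ for the Perelomov matrix
\[
L(\lambda)=A+\lambda M+\lambda^2pp^T\,,\qquad L(-\lambda)=L(\lambda)^T .
\]
By this symmetry
\[
f=\det(\mu-L)\qquad\mbox{and}\qquad G=p^T\adj(\mu-L)\,p
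\]
are polynomials in $\mu$ and $y=\lambda^2$. Here $\adj$ is the adjugate matrix. The coefficients of $f$ are integrals of motion, and the \emph{level} $X_f$ is the set of states with a given $f$. It is compact, because $f$ fixes $c_1$ and $\mathrm{tr}\,M^2+2p^TAp$. The $2^n$ \emph{sign changes} $(M,p)\to(\varepsilon M\varepsilon,\varepsilon p)$, $\varepsilon=\mathrm{diag}(\pm1)$, preserve $f$ and $G$.

Let $A_p,M_p$ be the compressions of $A,M$ to $p^\perp$. Using an orthonormal basis that contains $p/|p|$ we find
\begin{equation}\label{fg}
G=c_1\det(\mu-A_p-\lambda M_p)\,,\qquad f=\det(\mu-A-\lambda M)-yG\,.
\end{equation}
Give the monomial $\mu^iy^j$ the weight $i+2j$. The part of $G$ of top weight $n-1$ is $G_\infty=c_1\det(\mu-\lambda M_p)$, and the top part of $f$ is $-yG_\infty$. Thus $G_\infty$ is constant on $X_f$, and
\[
G\in G_\infty+V\,,\qquad V=\mathrm{span}_{\mathbb R}\{\mu^iy^j:\ i+2j\le n-2\}\,,\qquad \dim V=d=\lfloor n^2/4\rfloor .
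\]
The squares of the momenta are linear functions of $G$:
\begin{equation}\label{sq}
p_i^2=G(a_i,0)/\phi'(a_i)\,.
\end{equation}

\subsection{Poles of the Baker--Akhiezer function}

Call a level \emph{nonsingular} if the projective closure $\Gamma$ of the curve $f(\mu,\lambda^2)=0$ is smooth and $M_p$ has simple spectrum. Almost all states lie on such levels, see Section \ref{rec}. In the rest of this section the level is nonsingular.

The curve $\Gamma$ has degree $n+1$ and genus $g=n(n-1)/2$. The line at infinity cuts out the divisor $2\infty_0+Z$. Here $\mu\sim c_1\lambda^2$ at $\infty_0$, and $Z$ consists of the $n-1$ distinct points $G_\infty=0$, where $\mu=O(\lambda)$. The function $\lambda$ has a simple pole at each of these $n$ points.

The involution $\sigma:\lambda\to-\lambda$ fixes the points $(a_i,0)$, the point $\infty_0$ and, for even $n$, one point of $Z$. By the Hurwitz formula the quotient $\pi:\Gamma\to E=\Gamma/\sigma$ has genus
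\[
g_E=\lfloor (n-1)^2/4\rfloor=g-d\,.
\]
Put $Q_0=\pi(\infty_0)$ and
\[
D_\infty=(n-1)Q_0+\tfrac{n-2}{2}\,\pi_*Z\,,\qquad \pi^*D_\infty=(2n-2)\infty_0+(n-2)Z\,.
\]
This divisor has degree $g$. Its coefficients are integers, since for odd $n$ the points of $Z$ are exchanged in pairs by $\sigma$.

The Baker--Akhiezer function $\psi=\adj(\mu-L)p/G$ is the eigenvector of $L$ normalized by $p^T\psi=1$. Let $\Delta$ be its divisor of poles. The identity $(\mu-A-\lambda M)\psi=\lambda^2p$ shows that $\psi$ has a pole at every point of $Z$. So $D=\Delta-Z$ is effective. For $n=3$ its image $\pi_*D$ is the divisor $P_1+P_2+P_3$ of \cite{ts}.

\begin{theorem}\label{t1}
On a nonsingular level
\begin{equation}\label{cls}
\pi_*D=D_\infty+\dv_E G\,,\qquad H^0(E,D_\infty)=\mathbb C\,G_\infty\oplus(V\otimes\mathbb C)\,.
\end{equation}
In particular, the class of $\pi_*D$ is the same for all states of the level.
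\end{theorem}

\begin{proof}
On $\Gamma$ the columns of $\adj(\mu-L)$ are proportional to $\psi$, and its rows to $(\psi\circ\sigma)^T$. Hence
\[
\adj(\mu-L)=G\,\psi\,(\psi\circ\sigma)^T .
\]
We compute the order of the left side, that is, the least order of its entries.

At a finite point it is zero. Indeed, $\partial_\mu f$ and $\partial_\lambda f$ are combinations of the entries, and they do not both vanish.

At a point of $Z$ it is $-n$. The entries have degree at most $n$ in $(\mu,\lambda)$, because $pp^T$ has rank one. The trace $f_\mu$ has top part $-\lambda^2\partial_\mu G_\infty$, which does not vanish there.

At $\infty_0$ it is $-(2n-2)$. The entries are $O(\lambda^{2n-2})$, and their combination $G\sim c_1\mu^{n-1}$ has exactly this order.

Therefore
\[
\dv_\Gamma G=\Delta+\sigma\Delta-nZ-(2n-2)\infty_0=D+\sigma D-\pi^*D_\infty\,.
\]
Since $D+\sigma D=\pi^*\pi_*D$, the first formula follows. It shows that $G\in H^0(E,D_\infty)$, and counting orders at infinity gives $V\subset H^0(E,D_\infty)$. These functions span a space of dimension $d+1$, since $\Gamma$ is irreducible of degree $n+1$. As $g>2g_E-2$, the Riemann--Roch theorem gives $\dim H^0(E,D_\infty)=g-g_E+1=d+1$.
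\end{proof}

\subsection{Reduced divisor}

Fix a base point $Q\in E$. The reduced divisor $\rho_Q$ is the effective divisor with $\pi_*D\sim\rho_Q+\ell Q$ and $\ell$ maximal.

Let $w_0,\dots,w_d$ be the basis of (\ref{cls}) formed by $G_\infty$ and the monomials of $V$. Regard them as sections of $\mathcal O(D_\infty)$, with Taylor coefficients $w_{j,k}$ at $Q$. Let $k_0<\dots<k_d$ be the orders of vanishing at $Q$ of the nonzero sections. The section
\[
G_Q=\det\begin{pmatrix}w_{0,k_0}&\cdots&w_{d,k_0}\\ \vdots&&\vdots\\ w_{0,k_{d-1}}&\cdots&w_{d,k_{d-1}}\\ w_0&\cdots&w_d\end{pmatrix}
\]
is nonzero, and its coefficients of orders $k_0,\dots,k_{d-1}$ vanish. So it has the maximal order $k_d\ge d$, and
\[
\rho_Q=D_\infty+\dv_E G_Q-k_dQ\,,\qquad \deg\rho_Q\le g_E\,.
\]
Everything here depends only on $f$ and $Q$. Thus the reduced divisor is constant for every $n$ and every base point.

For $n=3$ we have
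\begin{equation}\label{n3}
f=\phi-qy-c_2^2y^2\,,\qquad q=c_1\mu^2-H\mu+K\,,\qquad G=\sum p_i^2(\mu-a_j)(\mu-a_k)+c_2^2y\,,
\end{equation}
and $D_\infty=2Q_0+Q_1$, where $\pi_*Z=2Q_1$. Hence $\rho_{Q_0}=Q_1$.

To find $\rho_{Q_1}$, write $\phi=\mu^3-\phi_1\mu^2+\phi_2\mu-\phi_3$ and put $\kappa=c_2^2/c_1$, $\beta=(H-\kappa)/c_1-\phi_1$. The finite zeros of the section $c_2^2y+q+\kappa(\mu+\beta)$ satisfy
\[
(\mu+\beta)\bigl(q+\kappa(\mu+\beta)\bigr)=c_1\phi\,.
\]
The cubic and quadratic terms cancel, and the section does not vanish at $Q_0$. So it has a double zero at $Q_1$, and $\rho_{Q_1}$ is the point with abscissa
\[
\mu=\frac{c_1\phi_3+\beta K+\kappa\beta^2}{c_1\phi_2-K+\beta H-2\kappa\beta}\,.
\]
After clearing denominators this is the function $\mu_6$ printed in \cite{ts}, except for the sign of the term $c_1^3c_2^2K$ in the numerator.

\section{Divisors of real motions}

We now drop all smoothness assumptions. It is convenient to allow the matrices
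\begin{equation}\label{gen}
L=A+\lambda M+\lambda^2S
\end{equation}
with any real symmetric $S$, and any normalization vector $\alpha\in\mathbb R^n$.

Call a real polynomial $f(\mu,y)$ \emph{hyperbolic} if it is monic in $\mu$, its total degree in $(\mu,y)$ equals its degree $n$ in $\mu$, its roots $\mu_1(y)\le\dots\le\mu_n(y)$ are real for $y\le0$, and they are simple at $y=0$. The characteristic polynomial of (\ref{gen}) is hyperbolic, because $L$ is Hermitian for imaginary $\lambda$. Monic real divisors of a hyperbolic polynomial are hyperbolic.

For a real polynomial $G(\mu,y)$ of degree less than $n$ in $\mu$ put
\[
\frac Gf=\sum_{k\ge0}\frac{m_k(y)}{\mu^{k+1}}\,,\qquad \mathcal H(y)=(m_{i+j})_{i,j=0}^{n-1}\,,\qquad R(y)=\det\mathcal H(y)\,.
\]
The $m_k$ are polynomials in $y$. For all but finitely many $y$ the roots are simple, and then a Vandermonde matrix makes $\mathcal H$ congruent to the diagonal matrix with entries $G(\mu_k,y)/f_\mu(\mu_k,y)$. So $R$ is, up to sign, the resultant of $f$ and $G$. Moreover, by continuity, $\mathcal H(y)$ is positive semidefinite for all $y\le0$ if and only if
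\begin{equation}\label{adm}
(-1)^{n-k}G(\mu_k(y),y)\ge0\qquad\mbox{for all } y\le0,\quad k=1,\dots,n\,.
\end{equation}
We call such $G$ \emph{admissible}.

If $f=\det(\mu-L)$ and $G=\alpha^T\adj(\mu-L)\alpha$, then $m_k=\alpha^TL^k\alpha$. Hence
\begin{equation}\label{kr}
\mathcal H(\lambda^2)=Y(-\lambda)^TY(\lambda)\,,\qquad Y=(\alpha,L\alpha,\dots,L^{n-1}\alpha)\,.
\end{equation}
For imaginary $\lambda$ the right side is $Y^*Y$, so $G$ is admissible. The polynomial $B=\det Y$ satisfies $B(\lambda)B(-\lambda)=R(\lambda^2)$. The finite poles of the Baker--Akhiezer function lie over the zeros of $B(-\lambda)$. Our task is to reverse this construction.

\subsection{Factorization of the Hankel matrix}

Let $G$ be admissible and $R\not\equiv0$. A \emph{spectral factor} of $R$ is a real polynomial $b$ such that $b(\lambda)b(-\lambda)=R(\lambda^2)$ and all common zeros of $b(\lambda)$ and $b(-\lambda)$ lie on the imaginary axis.

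The polynomial $R(\lambda^2)$ is nonnegative on that axis, so its zeros there have even order. Take these zeros with half their order, together with all zeros in the left half-plane. This gives the \emph{stable} factor, which up to sign is the only spectral factor without zeros in $\mathrm{Re}\,\lambda>0$.

The next lemma is a form of classical spectral factorization, see \cite{yo,ya,hs}. We derive it from the matrix Fej\'er--Riesz theorem \cite{hs}: a Hermitian matrix polynomial that is positive semidefinite on the real line and has nonzero determinant equals $Y^*Y$ there, for some square complex matrix polynomial $Y$.

\begin{lemma}\label{l1}
For each spectral factor $b$ there is a real square matrix polynomial $Y$ with $Y(-\lambda)^TY(\lambda)=\mathcal H(\lambda^2)$ and $\det Y=\pm b$. It is unique up to a constant orthogonal factor on the left.
\end{lemma}

\begin{proof}
Write $Y^\#(\lambda)=Y(-\bar\lambda)^*$, which is the adjoint of $Y$ on the imaginary axis. The Fej\'er--Riesz theorem in the variable $\lambda/i$ gives a complex polynomial $Y$ with $Y^\#Y=\mathcal H$.

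Suppose $\det Y(\lambda_0)=0$ and $\mathrm{Re}\,\lambda_0\ne0$. Choose a unit vector $u$ with $u^*Y(\lambda_0)=0$ and put
\[
U=I+\Bigl(\frac{\lambda+\bar\lambda_0}{\lambda-\lambda_0}-1\Bigr)uu^* .
\]
Then $U^\#U=I$ and $UY$ is a polynomial. Its determinant has one zero moved from $\lambda_0$ to $-\bar\lambda_0$. Since $\det Y\,(\det Y)^\#=bb^\#$, finitely many such steps give $\det Y=cb$ with $|c|=1$.

If $Y_1,Y_2$ are two solutions of this kind, consider
\[
U=Y_1Y_2^{-1}=(Y_1^\#)^{-1}Y_2^\#\,.
\]
Its finite poles are common zeros of $b(\lambda)$ and $b(-\lambda)$, so they lie on the imaginary axis. On that axis $U$ is unitary, hence bounded. So $U$ has no poles, even at infinity, and is a constant unitary matrix.

Finally, choose a real $\lambda_1$ with $b(\lambda_1)\neq0$. By polar decomposition we may assume that $Y(\lambda_1)$ is positive definite. Conjugating the coefficients of $Y$ gives another solution $UY$ with the same property. Uniqueness of the polar decomposition forces $U=I$. Thus $Y$ is real and $c=\pm1$. Two real solutions differ by a real unitary matrix.
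\end{proof}

\subsection{Reconstruction of the Lax matrix}\label{rec}

\begin{prop}\label{p1}
Let $f$ be hyperbolic with $f(\mu,0)=\phi(\mu)$. Let $G$ be admissible, and suppose that its coefficient $m_0$ of $\mu^{n-1}$ is constant. Then there are a real matrix (\ref{gen}) and a vector $\alpha\in\mathbb R^n$ with
\[
f=\det(\mu-L)\,,\qquad G=\alpha^T\adj(\mu-L)\,\alpha\,.
\]
If $f$ and $G$ are coprime, then for each spectral factor $b$ of $R$ there is such a pair $(L,\alpha)$ with $B=\pm b$. It is unique up to $(L,\alpha)\to(\varepsilon L\varepsilon,\varepsilon\alpha)$, $\varepsilon=\mathrm{diag}(\pm1)$.
\end{prop}

\begin{proof}
First let $f$ and $G$ be coprime, so that $R\not\equiv0$. Let $C(y)$ be the matrix of multiplication by $\mu$ modulo $f$ in the basis $1,\mu,\dots,\mu^{n-1}$, and let $e$ be the first basis vector. The matrix $\mathcal H$ is the Gram matrix of the form that sends $(u,v)$ to the coefficient of $\mu^{-1}$ in $uvG/f$. Therefore
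\[
\mathcal HC=C^T\mathcal H\,,\qquad e^T\mathcal HC^ke=m_k\quad(k\ge0)\,.
\]
Take $Y$ from Lemma \ref{l1} and define
\begin{equation}\label{def}
L=YCY^{-1}\,,\qquad \alpha=Ye\,.
\end{equation}
The matrix $L$ is real and rational, with characteristic polynomial $f$. The relation $\mathcal HC=C^T\mathcal H$ gives
\[
L=(Y^\#)^{-1}C^TY^\#=L^\# .
\]
Comparing the two formulae for $L$, we see that its finite poles are common zeros of $b(\lambda)$ and $b(-\lambda)$. So they can only lie on the imaginary axis. There $L$ is Hermitian, and its norm is the largest modulus of a root of $f$. This is locally bounded and is $O(|\lambda|^2)$. Hence $L$ is a polynomial of degree at most two.

The identity $L(-\lambda)^T=L(\lambda)$ says that the even coefficients of $L$ are symmetric and the odd one is skew-symmetric. Since $f(\mu,0)=\phi$, an orthogonal change of $Y$ makes $L(0)=A$.

The polynomial vector $\alpha$ has $\alpha^\#\alpha=m_0$. It is bounded on the imaginary axis, hence constant. Then
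\[
\alpha^TL^k\alpha=e^TY^\#YC^ke=m_k\,,
\]
which is the formula for $G$. The columns of $Y$ are the vectors $L^k\alpha$, so $B=\pm b$.

Conversely, by (\ref{kr}) and the Cayley--Hamilton theorem, every pair with $B=\pm b$ has the form (\ref{def}). By Lemma \ref{l1} two such pairs differ by an orthogonal matrix. This matrix commutes with $A$, so it is diagonal.

In the general case write $f=f_1f_2$ and $G=G_1f_2$, where $f_2$ is the monic greatest common divisor. The Hankel matrix of $G_1/f_1$ is a principal submatrix of $\mathcal H$, so $G_1$ is admissible for $f_1$. The polynomial $\partial_\mu f_2$ is admissible for $f_2$, and is coprime to it because $f_2(\mu,0)$ has simple roots. Apply the first part to both pairs. Take the direct sum of the two matrices, extend the vector of the first pair by zeros, and reorder the basis so that $L(0)=A$.
\end{proof}

We can now see that almost all states lie on nonsingular levels. Take $p=(1,0,\dots,0)^T$ and a tridiagonal $M$ with all $M_{k,k+1}\ne0$. Then $M_p$ and all $L(i\nu)$, $\nu\in\mathbb R$, have simple spectra. So all nearby real polynomials $\phi-yu$, with $u$ of weight at most $n-1$, are hyperbolic. By Proposition \ref{p1} with $G=f_\mu$, each comes from a matrix (\ref{gen}). Its $S$ has rank one and positive trace, so it comes from a state. The base points of the family of curves $\phi=yu$ are fixed points of $\sigma$, and a general member is smooth at them. By Bertini's theorem a general member is smooth everywhere. Hence the states on singular levels lie in a proper algebraic subset.

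\subsection{Range of the divisor}

For a nonempty level $X_f$ of the Clebsch system put
\[
\mathcal K_f=\{G\in G_\infty+V:\ G \mbox{ satisfies (\ref{adm})}\}\,.
\]
This set is an intersection of closed half-spaces, and it depends only on the integrals. On a nonsingular level we identify $G$ with the divisor $\pi_*D$ by (\ref{cls}).

\begin{theorem}\label{t2}
Let $n\ge3$ and let $X_f$ be any nonempty real level.
\begin{enumerate}
\item[(a)] The polynomials $G$ of the states in $X_f$ fill exactly $\mathcal K_f$. The vectors $(p_1^2,\dots,p_n^2)$ fill a compact convex set, the image of $\mathcal K_f$ under (\ref{sq}).
\item[(b)] If $f$ is irreducible, one connected component of $X_f$ is already mapped onto $\mathcal K_f$.
\item[(c)] Let $G\in\mathcal K_f$. Suppose that $R(0)\ne0$ and that all roots of $R$ are simple, with $r_1$ real roots and $r_2$ conjugate pairs. Then exactly $2^{\,n+r_1+r_2}$ states of $X_f$ have this $G$, and they are given by (\ref{def}).
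\item[(d)] If the level is nonsingular, then $\dim\mathcal K_f=d$. So the divisors $\pi_*D$ of real states are Zariski dense in $|D_\infty|$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Every state has $G\in\mathcal K_f$ by (\ref{fg}) and (\ref{kr}). Conversely, any $G\in\mathcal K_f$ has $m_0=c_1$, so Proposition \ref{p1} gives a pair $(L,\alpha)$. Compare the parts of $f$ and $G$ of highest total degree in $(\mu,y)$:
\[
\det(\mu-yS)=\mu^{n-1}(\mu-c_1y)\,,\qquad \alpha^T\adj(\mu-yS)\,\alpha=c_1\mu^{n-1} .
\]
The first identity says that $S$ has spectrum $(c_1,0,\dots,0)$. Their ratio gives $\alpha^T(\mu-S)^{-1}\alpha=c_1/(\mu-c_1)$. By the spectral theorem $S\alpha=c_1\alpha$ and $|\alpha|^2=c_1$. Hence $S=\alpha\alpha^T$, and $(M,\alpha)$ is a state in $X_f$ with the required $G$. The second claim follows from (\ref{sq}) and the compactness of $X_f$.

(b) Every $G\in\mathcal K_f$ is coprime to $f$, so $B\not\equiv0$ throughout $X_f$. Let $\Sigma\subset X_f$ be the set where $B$ has no zeros in $\mathrm{Re}\,\lambda>0$. It is semialgebraic, and it is compact by Hurwitz's theorem. On $\Sigma$ the polynomial $B$ is the stable factor. By Proposition \ref{p1} and the argument in (a), $G$ maps the quotient of $\Sigma$ by the sign changes bijectively onto $\mathcal K_f$. This map is a homeomorphism by compactness, so the quotient is connected. Therefore the sign changes permute the finitely many components of $\Sigma$ transitively, and each component is mapped onto $\mathcal K_f$.

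(c) Since $R\ge0$ for $y\le0$, its simple real roots are positive. The zeros of $R(\lambda^2)$ are simple, so $B$ is a spectral factor for every state with this $G$. Up to sign there are $2^{r_1+r_2}$ spectral factors, with one binary choice for each real root and each conjugate pair. Each factor gives one orbit of sign changes. These orbits have $2^n$ points, because $R(0)=\pm\prod G(a_i,0)\neq0$ implies that all $p_i\ne0$.

(d) Put $\lambda=i\nu$, and let $\Gamma_{\mathbb R}\subset\Gamma$ be the set where $\nu$ is real or infinite. It is fixed pointwise by $\tau(\mu,\nu)=(\bar\mu,\bar\nu)$. The function $\nu$ is unramified along $\Gamma_{\mathbb R}$, since a finite ramification point on a smooth curve would produce non-real roots $\mu$ at nearby real $\nu$. Oriented by increasing $\nu$, the curve $\Gamma_{\mathbb R}$ is the boundary of $\{\mathrm{Im}\,\nu>0\}$.

For a polynomial $u$ write $\omega_u=u\,d\nu/f_\mu$. The holomorphic differentials on $\Gamma$ are the $\omega_u$ with $\deg u\le n-2$. For $G\in G_\infty+V$ the only pole of $\omega_G$ is a double pole at $\infty_0$, where $\omega_G\sim c_1d\nu$. Condition (\ref{adm}) means that $\omega_G\ge0$ on $\Gamma_{\mathbb R}$.

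Fix $G\in\mathcal K_f$, and let $\Xi$ be the reduced divisor formed by the distinct zeros of $\omega_G$ on $\Gamma_{\mathbb R}$. These zeros have even order. If $w\in H^0(\Gamma,\Xi)$ vanishes at $\infty_0$, then
\[
w\cdot\overline{w\circ\tau}\cdot\omega_G
\]
is holomorphic on $\Gamma$ and nonnegative on $\Gamma_{\mathbb R}$. Its integral over $\Gamma_{\mathbb R}$ vanishes by Stokes' theorem, so $w=0$. Thus $H^0(\Gamma,\Xi)=\mathbb C$.

By the Riemann--Roch theorem, holomorphic differentials then take arbitrary values at the points of $\Xi$. Choose $\omega_u$ positive at all of them. Replace $u(\mu,\nu)$ by its real part, and then by its even part in $\nu$. Positivity is kept, since $f$ is real and even in $\nu$ and $\Xi$ is $\sigma$-invariant. We obtain $v\in V$ with $\omega_v>0$ on $\Xi$.

For small $\epsilon>0$ the differential $\omega_{G+\epsilon v}$ is strictly positive on $\Gamma_{\mathbb R}\setminus\{\infty_0\}$. This persists under small perturbations in $V$, because $\Gamma_{\mathbb R}$ is compact and the double pole dominates near $\infty_0$. So $G+\epsilon v$ is an interior point of $\mathcal K_f$.
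\end{proof}

On a regular level the component in (b) is a Liouville torus. Along any dense trajectory on it, the divisor comes arbitrarily close to every point of $\mathcal K_f$.

\section{Clebsch's, Neumann's and Manakov's problems}

\subsection{Three-dimensional case}

For $n=3$ the polynomial $G$ in (\ref{n3}) is determined by $p$ and $c_2^2$. The map $M\to-M$ changes only the sign of $c_2$. So Theorem \ref{t2} gives the following criterion. A vector $p$ with $|p|^2=c_1$ occurs on a nonempty level $(c_1,c_2,H,K)$ if and only if
\[
(-1)^{l-1}\Bigl(\sum p_i^2\bigl(\mu_l(y)-a_j\bigr)\bigl(\mu_l(y)-a_k\bigr)+c_2^2y\Bigr)\ge0\,,\qquad l=1,2,3,\quad y\le0\,.
\]
Here $\mu_1\le\mu_2\le\mu_3$ are the roots of the cubic $\phi-qy-c_2^2y^2$.

On a nonsingular level, $|D_\infty|$ embeds $E$ as a plane cubic, and $(p_1^2,p_2^2,p_3^2)$ are coordinates of the line that cuts out $\pi_*D$. At a boundary point of $\mathcal K_f$ the differential $\omega_G$ has a zero of even order on $\Gamma_{\mathbb R}$. Either this zero is a point $(a_i,0)$, or the line is tangent to $E$. Hence the region of possible motion is bounded by segments of the lines $p_i^2=0$ and by arcs of the sextic dual to $E$.

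Suppose that $c_2\ne0$ and that $R$ is a cubic as in (c). Then the number of admissible vectors $M$ over $p$ is $2^{r_1+r_2-1}$. It is four if $R$ has three real roots, and two otherwise.

\subsection{Neumann's problem}

If $G_\infty=c_1\mu^{n-1}$, then $M_p=0$ on the whole level and we obtain Neumann's problem. By (\ref{fg}), $G=c_1\prod(\mu-u_k)$ does not depend on $y$, and $u_1\le\dots\le u_{n-1}$ are the sphero-conical coordinates. Inequalities (\ref{adm}) become
\[
\sup_{y\le0}\mu_k(y)\le u_k\le\inf_{y\le0}\mu_{k+1}(y)\,,\qquad k=1,\dots,n-1\,.
\]
This is the classical box \cite{mu}. So $\mathcal K_f$ replaces this box on the levels with $M_p\neq0$.

\subsection{Systems on $gl^*(n,\mathbb R)$}

Now let $S$ in (\ref{gen}) be arbitrary. A level is the set of real pairs $(M,S)$ with a given characteristic polynomial $f$. The spectrum of $S$ is constant on a level. For a body in a quadratic potential the eigenvectors of $S$ are the principal axes of the field \cite{bo}. The case $S=0$ is the Manakov top \cite{ma}.

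\begin{theorem}\label{t3}
Consider any nonempty real level of the matrices (\ref{gen}).
\begin{enumerate}
\item[(a)] Let $s$ be an eigenvalue of $S$. As $(M,S)$ runs over the level and $v$ over the unit eigenvectors of $S$ for $s$, the vectors $(v_1^2,\dots,v_n^2)$ fill a convex set.
\item[(b)] If $S=0$, then for each $i$ the vectors $(M_{i1}^2,\dots,M_{in}^2)$ fill a convex set.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Consider the admissible $G$ of total degree $n-1$ in $(\mu,y)$ whose top part is $\det(\mu-yS)/(\mu-sy)$. They form a convex set, which contains every polynomial $v^T\adj(\mu-L)v$. Conversely, Proposition \ref{p1} realizes each element by a pair $(L,\alpha)$ with $\alpha^T(\mu-S)^{-1}\alpha=1/(\mu-s)$. So $\alpha$ is a unit eigenvector for $s$. It remains to use $\alpha_i^2=G(a_i,0)/\phi'(a_i)$.

(b) Consider the convex set of admissible $G$ with $m_0=1$ and $G(\mu,0)=\phi/(\mu-a_i)$. The last condition forces $\alpha$ to be the $i$-th basis vector up to sign. By Proposition \ref{p1} this set consists exactly of the $i$-th diagonal cofactors of $\mu-L$ on the level. Expanding the determinant along the $i$-th row and column gives
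\[
f-(\mu-a_i)G=y\sum_{j\ne i}M_{ij}^2\prod_{k\ne i,j}(\mu-a_k)+O(y^2)\,.
\]
Setting $\mu=a_j$ shows that each $M_{ij}^2$ is an affine function of $G$.
\end{proof}

\section{Conclusion}

For the $n\times n$ Perelomov matrix the divisor $\pi_*D$ moves in the fixed linear system $|D_\infty|$, so its reduced representative is constant. Inside this system the real motions fill exactly the convex set $\mathcal K_f$. The description of $\mathcal K_f$ by the inequalities (\ref{adm}) holds on singular levels as well. It determines the region of possible motion without any separation of variables.

The convexity concerns a whole level and, for irreducible $f$, at least one of its components. We do not claim it for every Liouville torus. The problem of real variables of separation raised in \cite{ts} is not settled here.

\end{document}
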